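# The exact critical distribution of the diffusion coefficient in annealed disordered media

Claude

*Autonomous unpublished manuscript*

**Abstract**

We determine the critical distribution of the diffusion coefficient in the annealed $n$-replica model of classical diffusion on a $d$-dimensional lattice, without perturbation theory. If the bare distribution behaves as $D^{a-1}$ at small $D$, the boundary between normal diffusion and an ill-defined regime lies at $a_c=n/2d$. For $d\ge3$ we prove that throughout the critical window the rescaled diffusion coefficient of a sample of side $L$ converges to an explicit generalized gamma law. The crossover exponent is $d$ and the finite-size dynamic exponent is $2+d/\kappa$. The index $\kappa$ takes a continuum of values, so the critical distribution is not unique. For $n=1$ and an exponential cutoff, $\kappa=(d-1)/2d$. The inverse gaussian distribution is never critical on these lattices.

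## I. Introduction.

A particle hopping with random bond rates usually diffuses at large scales with one sharp coefficient. Tsai and Shapir [1] asked whether strong disorder can end this regime, and which distribution describes the borderline. For the annealed model they expanded about $d=0$ and used the symmetry of the Wallace–Zia interface [2] to select the inverse gaussian distribution. They found an unstable fixed point with crossover exponent $d$ and dynamic exponent $2+d$, and left its uniqueness open.

We study the resistor-network form of their model. Take a torus of side $L$, a power of two, with $N=L^d$ sites and $M=dN$ edges. Each edge carries a rate $D_e>0$ with bare law $P$. The rates are coupled to $n\ge1$ replicas of a field, pinned at one site, through the weight $\exp(-\frac12\sum_eD_e|\nabla_e\vec\phi|^2)$. Integrating out the field and using the matrix-tree theorem gives

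$$\mu(dD)=Z^{-1}\,\Psi(D)^{-n/2}\prod_eP(dD_e),\qquad \Psi(D)=\sum_T\prod_{e\in T}D_e, \tag{1}$$

where $T$ runs over spanning trees. The annealed model of [1] has $n=1$.

Continue a sample periodically and set

$$D_{\rm eff}(\xi)=\min\Big\{N^{-1}\sum_eD_e(\nabla_eu)^2:\ u(x)-\xi\cdot x\ \text{periodic}\Big\}. \tag{2}$$

Then $D_{\rm eff}=D_{\rm eff}(\hat e_1)$ is the diffusion coefficient of the sample: $\langle x_1^2\rangle\sim2D_{\rm eff}\tau$ at long times $\tau$. Our question is how its whole distribution depends on $L$. Put

$$a_c=\frac n{2d},\qquad \gamma=\frac{n(d-1)}{2d}.$$

**Theorem 1.** *Let $d\ge2$.*

*(a) Suppose $P$ has a finite moment of some positive order, and $\int D^{-a}P(dD)<\infty$ for some $a>a_c$. Then $Z<\infty$, and for every real $p$ the moment $\langle D_{\rm eff}^p\rangle_\mu$ is bounded in $L$. For $d\ge3$ the differences $\vec\phi_x-\vec\phi_y$ are tight, uniformly in $x,y,L$.*

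*(b) If $\int D^{-a}P(dD)=\infty$ for some $a<a_c$, then $Z=\infty$ for all large $L$.*

To examine the boundary itself we take

$$P(dD)\propto D^{a-1}w(D)\,dD,\qquad a=a_c+\lambda/M. \tag{3}$$

The cutoff $w>0$ is $C^1$, has $w(0+)=1$, and decays faster than any power. We assume that $\log w$ is concave in $\log D$, and that $\chi(D)=-Dw'(D)$ is bounded with $\chi(D)\sim bD^\theta$ as $D\to0$, where $b,\theta>0$. An example is $w=e^{-D^\theta}$.

**Theorem 2.** *Let $d\ge3$ and $\kappa=\min(\theta,\gamma)$. If $\lambda\le-n/2$, then $Z=\infty$. There are scales $D_L^*$, independent of $\lambda$, such that for every $\lambda>-n/2$ the law of $D_{\rm eff}/D^*_L$ converges as $L\to\infty$ to the density*

$$P^*_\lambda(D)=\frac{\kappa}{\Gamma(\delta/\kappa)}\,D^{\delta-1}e^{-D^\kappa},\qquad\delta=\lambda+\frac n2. \tag{4}$$

*Here $D_L^*\asymp L^{-d/\kappa}$ if $\theta\ne\gamma$, and $D_L^*\asymp(L^d\log L)^{-1/\gamma}$ if $\theta=\gamma$.*

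Rigorous work on (1) has been done in the language of gradient fields. Biskup and Kotecký [3] found a first-order transition for a two-valued $P$. Gaussian scaling limits are known for $P$ with compact support in $(0,\infty)$ [4], for the solid-on-solid potential, which corresponds to the inverse gaussian [5,6], and for a class of non-convex potentials of quadratic growth [7].

The closest result for slowly growing potentials is that of Sellke [8]. He proves localization in $d\ge3$ when the even potential obeys $U'(s)\ge\min(\epsilon s,(1+\epsilon)/s)$ for $s>0$, and his theorem covers general potentials and graphs. For the gamma law with $n=1$ one has $U(s)=a\log(1+s^2/2)$, and his condition requires $2a>1$. Theorem 1 lowers this on the torus to the sharp value $2a>1/d$. All of these results concern the regime $a>a_c$, and we know of no earlier limit law at the boundary.

Several of our tools are borrowed. The value of $a_c$ is suggested by ordinary power counting [9]. Convexity of the log-determinant in logarithmic variables was used by Spencer and Zirnbauer [10]. Magazinov and Peled [11] combined log-concavity with chessboard estimates. The use of the Prékopa–Leindler inequality for concentration follows Maurey [12]. The Appendix adapts the truncation method of degenerate homogenization (see [13]).

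Chapter II derives two properties of the weight (1). Chapter III proves Theorem 1, and Chapter IV proves Theorem 2 using a self-averaging result from the Appendix. Chapter V collects the conclusions.

## II. The replicated weight.

Write $q=n/2$, $t_e=\log D_e$ and $a_L=q(N-1)/M=a_c-q/M$. For a set $S$ of edges, $\bar t_S$ is the mean of $t$ on $S$ and $\operatorname{osc}_St$ is its maximum minus its minimum. The mean over all edges is $\bar t$.

The letter $Q$ denotes the edge set of a unit cube. The edges and cubes of a box are those whose lowest corner lies in it, and sides of boxes are powers of two. Throughout, $L$ is large and $c,C$ are positive constants independent of $L$.

### 1. Spanning trees.

Let $\mathbf P_t$ give a spanning tree $T$ probability proportional to $e^{t(T)}$, where $t(T)=\sum_{e\in T}t_e$. Let $T_0$ be a subtree with $k$ edges, and suppose $D_f\ge\epsilon D_g$ whenever $f\in T_0$ and $g$ touches $f$. Then

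$$\mathbf P_t(T_0\subset T)\ge(\epsilon/2d)^k. \tag{5}$$

To see this, run Wilson's algorithm [14] from a root in $T_0$. Start the walks at the sites of $T_0$ in order of their distance from the root, and require each to step at once to its parent.

Define

$$V(t)=q\log\Psi(e^t)-a_L\sum_et_e .$$

This function is convex, and adding a constant to $t$ does not change it. Call $Q$ *$K$-good* if $\operatorname{osc}_{Q'}t\le K$ for every cube $Q'$ meeting $Q$. This is a convex condition on $t$.

**Lemma 1.** *For all $t,\psi$ and $K\ge0$,*

$$V(t)\ge c\sum_Q\operatorname{osc}_Qt,\qquad \psi\cdot V''(t)\psi\ge c\,e^{-CK}\sum_{Q\ K\text{-good}}(\operatorname{osc}_Q\psi)^2. \tag{6}$$

*Proof.* Checkerboard colourings split the plaquettes into $d(d-1)$ families of edge-disjoint plaquettes. Fix one family, and call one of its plaquettes *full* if $T$ contains three of its edges. Changing the missing edge of a full plaquette gives another spanning tree with the same full plaquettes.

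Draw $T$ uniformly. By symmetry it contains each edge with probability $(N-1)/M$. Form $T'$ by making the lowest edge the missing one in each full plaquette. By (5), each plaquette $\square$ is full and misses its highest edge with probability at least $(2d)^{-3}$. Hence

$$\log\Psi\ge\mathbf E\,t(T')\ge\frac{N-1}M\sum_et_e+(2d)^{-3}\sum_\square\operatorname{osc}_\square t .$$

Next, $\psi\cdot V''\psi=q\operatorname{Var}_t\psi(T)$. Condition on the set of full plaquettes and on the edges of $T$ outside them. The missing edges are then independent, with probabilities proportional to $1/D_e$. By (5), a plaquette of a $K$-good cube is full with probability at least $ce^{-CK}$. It therefore contributes at least $ce^{-CK}(\operatorname{osc}_\square\psi)^2$ to the variance.

Average both estimates over the families and use $\operatorname{osc}_Q\le\sum_{\square\subset Q}\operatorname{osc}_\square$. ∎

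### 2. Reflection positivity.

Reflect the torus in a pair of opposite planes of sites, and pin $\vec\phi$ at a site in these planes. Given the fields and rates in the planes, the two halves are independent mirror copies. So $\mu$ is reflection positive, as in [3].

The chessboard estimate [15] then gives the following. If $f\ge0$ is a function on a cube that is invariant under its reflections, and $\mathcal S$ is any set of cubes, then

$$\Big\langle\prod_{Q\in\mathcal S}f_Q\Big\rangle\le\Big\langle\prod_{Q}f_Q\Big\rangle^{|\mathcal S|/N}. \tag{7}$$

## III. The diffusive regime and its boundary.

### 1. Bounds on the diffusion coefficient.

Single rates may have heavy tails, so we use a condition on averages of several $t_e$.

**(M)** For every $p$ there is $k_0$ such that $\langle e^{p|\bar t_S|}\rangle\le C$ whenever $|S|\ge k_0$. The constant may depend on $p$ and on the diameter of $S$.

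We also need an elementary fact about slices. Tile the lattice by cells of side $\ell$ and mark at most $k<\ell/2$ sites in each. In each cell let $U$ be the union of those coordinate hyperplane slices that contain no mark. At most $k$ slices are spoiled in each direction. Consequently:

- $U$ is connected, omits at most $k^d$ sites, and comes within $k$ steps of every site of the cell.
- The sets $U$ of neighbouring cells are adjacent, because some slice is unmarked in both.

**Lemma 2.** *Assume (M) and fix $p\ge1$. For a large power of two $r$ there are local rules, covariant under $r\mathbb Z^d$, that give:*

*(i) a map $\pi:\mathbb Z^d\to r\mathbb Z^d$ with $|\pi(x)-x|_\infty<2r$, such that $\omega_{xy}=D_{xy}\mathbf 1\{\pi(x)\ne\pi(y)\}$ has bounded $p$-th moment;*

*(ii) a site $v_z$ in each cell $z+[0,r)^d$, $z\in r\mathbb Z^d$, and for neighbouring cells a path inside them from $v_z$ to $v_{z'}$, whose resistance $\mathcal R_{zz'}$ has bounded $p$-th moment.*

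*Moreover $\langle D_{\rm eff}^{\pm p}\rangle\le C$.*

*Proof.* (i) The $r$ sets $\{x:|x-z|_\infty\le j\}$, $r\le j<2r$, have disjoint edge boundaries. Let $U_z$ be the one whose largest boundary rate is smallest. That rate is at most $e^{\bar t_S}$, where $S$ consists of the largest edge of each boundary. There are boundedly many possible $S$, so (M) bounds its $p$-th moment.

Let $\pi(x)$ be the lexicographically first $z$ with $x\in U_z$. An edge across which $\pi$ changes lies on the boundary of a nearby $U_z$, which proves (i).

(ii) Let $S_z$ be the $r/4$ lowest edges of cell $z$, and mark their lower endpoints. Every other edge of the cell has $t_e\ge\bar t_{S_z}$. Choose $v_z$ in the union of unmarked slices, and use the slice fact and (M).

Taking $u=\pi_1$ in (2) gives $D_{\rm eff}\le CN^{-1}\sum_e\omega_e$. Conversely, for the minimizer $u$ the increments $u(v_{z'})-u(v_z)$, with $z'=z+r\hat e_1$, have average $r$. The square of each is at most $\mathcal R_{zz'}$ times the energy of $u$ in the two cells. By Cauchy–Schwarz, $1/D_{\rm eff}$ is at most $C$ times the average of the $\mathcal R_{zz'}$. Jensen's inequality gives the moments. ∎

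### 2. Proof of Theorem 1.

(a) Since $V\ge0$, we have $\Psi^{-q}\le\prod_eD_e^{-a_L}$, so $Z<\infty$. Restricting all rates to a bounded interval of positive $P$-measure and using $\Psi(1)\le2^M$ gives $Z\ge C^{-N}$. For small $\eta>0$ it follows that $\langle\exp(\eta\sum_e|t_e|)\rangle_\mu\le C^N$.

By (7), $\langle\exp(\eta'\sum_{e\in S}|t_e|)\rangle_\mu\le C^{|S|}$ for some $\eta'>0$. This implies (M), and Lemma 2 bounds the moments of $D_{\rm eff}$.

Given the rates, each component of $\vec\phi_x-\vec\phi_y$ is a centred gaussian whose variance is the resistance between $x$ and $y$. For $d\ge3$, any two sites of the coarse torus of cells are joined by a deterministic unit flow of bounded energy. Routing this flow along the paths of Lemma 2 shows that the resistance between any $v_z$ and $v_{z'}$ has bounded mean. The resistance from a site to the $v_z$ of its own cell is tight because each $t_e$ is tight. This proves tightness of the field.

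(b) Fix $a'\in(a,a_c)$. Since the moment of order $-a$ diverges, $P(D\le\epsilon)\ge\epsilon^{a'}$ along a sequence $\epsilon\to0$. Hence $Z\ge\Psi(1)^{-q}\epsilon^{M(a'-a_L)}$, which diverges along this sequence once $a_L>a'$. ∎

## IV. The critical distribution.

From now on $d\ge3$.

### 1. The invariant measure: a search by symmetry.

The symmetry that selects the boundary is the dilation $D\to{\rm const}\cdot D$. The weight $e^{-V}dt$ is invariant under it.

In field variables, the bare weight $D^{a_c-1}dD$ gives $\prod_e|\nabla_e\vec\phi|^{-n/d}$, which is formally conformal in $\mathbb R^n$. For $d=2$, $n=4$ this is Zamolodchikov's fishnet [16], for which Basso and Zhong [17] proposed a hyperbolic sigma model as continuum limit. We use only dilations.

Let $\nu\propto e^{-V}dt$ be the log-concave probability measure on the hyperplane $\bar t=0$. Averages $\langle\cdot\rangle$ now refer to $\nu$. For observables invariant under adding a constant to $t$, we may instead fix $t_{e_0}=0$ on any one edge. Placing $e_0$ in the reflection planes shows that (7) holds for such observables.

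In this gauge $\int\exp(-c\sum_Q\operatorname{osc}_Qt)\,dt\le C^N$ for every $c>0$. This follows by integrating along a tree that links all edges through common cubes. Also $V\le CN$ when all $|t_e|\le1$. Thus $\nu$ exists, and (6) and (7) give, for some $\eta>0$,

$$\Big\langle\exp\Big(\eta\sum_{Q\in\mathcal S}\operatorname{osc}_Qt\Big)\Big\rangle\le C^{|\mathcal S|}. \tag{8}$$

Under $\mu$, write the log-rates as $s+t_e$ with $\bar t=0$. Since $M(a-a_L)=\delta$,

$$d\mu\propto e^{\delta s}\,W\,ds\,d\nu(t),\qquad W=\prod_ew(e^{s+t_e}),\qquad F(s):=\langle W\rangle. \tag{9}$$

The function $F$ decreases from $F(-\infty)=1$ and is log-concave by Prékopa's theorem. Jensen's inequality gives $F(s)\le w(e^s)^M$. Hence $Z<\infty$ exactly when $\delta>0$.

It remains to find $F$, and to show that $D_{\rm eff}$ is asymptotically a deterministic multiple of $e^s$.

### 2. Rigidity of the invariant measure.

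**Lemma 3.** *There is $\alpha>0$ with the following property. Let $\epsilon>0$ and let $B$ be a box of side $R$, with $R_0(\epsilon)\le R\le L$. Any two events of $\nu$-probability at least $\epsilon$ contain points $t$ and $t'$, respectively, such that $\psi=t-t'$ satisfies*

$$\frac1{dR^d}\sum_{e\in B}|\psi_e-\bar\psi_B|\le R^{-\alpha}. \tag{10}$$

*Proof.* Take $K=\epsilon_1\log R$, with $\epsilon_1$ so small that $e^{CK}\le R^{1/4}$ in (6). Cut $B$ into cells whose side $\ell$ is of the order of a small positive power of $R$, with $\ell^d\le R^{\min(1/8,\,\eta\epsilon_1/2)}$.

Let $\Omega$ be the event that every cube of $B$ has $\operatorname{osc}_Qt\le C_1\log R$, and that every cell contains at most $k$ cubes that are not $K$-good. If a cell violates the second condition, then $j=\lceil k/3^d\rceil$ nearby cubes have oscillation above $K$. By (8),

$$\nu(\Omega^c)\le CR^{d-\eta C_1}+R^d\big(CR^{-\eta\epsilon_1/2}\big)^j .$$

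This tends to zero for fixed large $C_1$ and $k$.

Set $\Delta(t,t')=\frac12V(t)+\frac12V(t')-V(\frac{t+t'}2)$. The Prékopa–Leindler inequality gives

$$\sqrt{\nu(A)\nu(A')}\le\exp\Big(-\inf_{A\times A'}\Delta\Big).$$

Applied to the two events intersected with $\Omega$, it yields $t,t'\in\Omega$ with $\Delta\le\log(4/\epsilon)$.

Mark the cubes that fail to be $K$-good for $t$ or for $t'$. There are at most $2k$ in each cell. The others are good on the whole segment from $t$ to $t'$, so (6) gives

$$\sum_{Q\subset B\ \rm unmarked}(\operatorname{osc}_Q\psi)^2\le C_\epsilon R^{1/4}. \tag{11}$$

Apply the slice fact to the lattice of cubes. In each cell let $\psi^*$ be the value of $\psi$ on one edge of $U$, and let $\mathcal E$ be that cell's share of the sum (11). Summing along paths of unmarked cubes gives $|\psi_e-\psi^*|^2\le\ell^d\mathcal E$ on $U$. In the same way, the squared difference of $\psi^*$ between neighbouring cells is at most $C\ell^d(\mathcal E+\mathcal E')$.

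By the Poincaré inequality on the grid of cells, the variance of $\psi^*$ over the cells is at most

$$C_\epsilon(R/\ell)^{2-d}\ell^dR^{1/4}\le C_\epsilon R^{-1/2}.$$

Here we used $d\ge3$. The mean square of $\psi_e-\psi^*$ on the sets $U$ obeys the same bound. The remaining edges form a fraction at most $C\ell^{-d}$. Each is within $2k$ steps of $U$, so its value differs from a value on $U$ by at most $C\log R$. Together these bounds give (10). ∎

The lemma has three consequences.

**(a) Condition (M) holds for $\nu$.** Let $B'\subset B$ have half the side of $B$, and put $Y=\bar t_{B'}-\bar t_B$. Apply Lemma 3 to the upper and lower quartile events of $Y$. Its interquartile range is then at most $2^dR^{-\alpha}$.

The variable $Y$ is log-concave, and it is centred by symmetry. A log-concave variable has exponential tails on the scale of its interquartile range [18], so $\langle e^{cR^\alpha|Y|}\rangle\le2$. Summing over nested boxes up to the whole torus, with Hölder's inequality, gives for large $R$

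$$\langle\exp(cR^\alpha|\bar t_B|)\rangle\le2. \tag{12}$$

In particular, by (8), each $t_e$ is tight.

For $S\subset B$, Hölder's inequality and the $\ell^1$ Sobolev inequality on a box give

$$|\bar t_S-\bar t_B|\le|S|^{\frac1d-1}\|t-\bar t_B\|_{\ell^{d/(d-1)}(B)}\le C|S|^{\frac1d-1}\sum_{Q\subset B}\operatorname{osc}_Qt,$$

with $C$ independent of $R$. Take $|S|$ large in (8) and $R$ large in (12). Then (M) follows by Cauchy–Schwarz.

**(b) Spatial averages concentrate.** Let $f$ be a bounded Lipschitz local function. Let $f_B$ be the average of its translates by $r\mathbb Z^d$ that lie inside $B$, with $r$ a fixed power of two.

By (12), we may intersect the events in Lemma 3 with $\{|\bar t_B|\le R^{-\alpha/2}\}$. Then (10) gives $f_B(t)-f_B(t')\to0$ as $R\to\infty$. Applying this to upper and lower quantile events shows that $\operatorname{Var}_\nu f_B\to0$, uniformly in $L\ge R$.

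Thus averages over the torus obey a law of large numbers. Also, every local weak limit $\nu_\infty$ of $\nu$ is ergodic under $r\mathbb Z^d$.

**(c) The diffusion coefficient self-averages under $\nu$.** By (a) and Lemma 2, $\sigma_L:=\langle D_{\rm eff}\rangle\asymp1$. The Appendix deduces from (a) and (b) that

$$D_{\rm eff}/\sigma_L\to1\quad\text{in }\nu\text{-probability}. \tag{13}$$

### 3. A single bond.

Let $G_e$ be the conductance between the endpoints of $e$ through the other edges. As a function of $D_e$, the polynomial $\Psi$ is proportional to $D_e+G_e$. Hence, under the measure $e^{-V}dt\propto ds\,d\nu$, the ratio $X=D_e/G_e$ is independent of the other rates and has density

$${\rm const}\cdot X^{a_L-1}(1+X)^{-q}. \tag{14}$$

Its tail exponent $q-a_L$ tends to $\gamma$, which is how $\gamma$ enters Theorem 2. We need to know that $G_e$ has a lighter tail.

**Lemma 4.** *For $0<\beta<q$, $\langle G_e^\beta\rangle\le C$. Moreover $\Lambda_L:=\langle G_e^\kappa\rangle\asymp1$, and $M^{-1}\sum_eG_e^\kappa-\Lambda_L\to0$ in $L^1(\nu)$.*

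*Proof.* Let $e=\{x,y\}$. Let $\zeta$ be the maximum of $\min(t_f,t_{f'})$ over two-edge paths $f,f'$ starting at $x$. Consider the set made of $x$ and its neighbours $x'\ne y$ with $t_{xx'}>\zeta$. Every edge other than $e$ that leaves this set has $t\le\zeta$. Therefore $G_e\le4d^2e^\zeta$.

Let $m$ be the maximum of $\min_{S}t$ over connected sets $S$ of $k$ edges touching $x$. By (M), $\langle e^{pm}\rangle\le C$ for any prescribed $p>0$, provided $k$ is large. By Hölder's inequality it is enough to show $\langle e^{q(\zeta-m)}\rangle\le C$.

Suppose $\zeta>m$, and let $S$ now be the component of $\{t>m\}$ at $x$. It has fewer than $k$ edges. Put $j_f=\lfloor t_f-m\rfloor$ on $S$ and $j_f=0$ elsewhere, and let $S_i=\{f:j_f\ge i\}$.

The configuration $t'=t-j$ lies in $[m,m+1)$ on $S$ and is at most $m$ on the other edges touching $S$. So (5) applies at $t'$ to a spanning tree $T_0$ of $S$ that maximizes $j(T_0)$. By the greedy algorithm, $j(T_0)=\sum_{i\ge1}\operatorname{rank}S_i$. Since $\Psi(e^t)/\Psi(e^{t'})=\mathbf E_{t'}e^{j(T)}\ge ce^{j(T_0)}$ and $a_L\le q/d$, we obtain

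$$V(t)-V(t-j)\ge q\sum_{i\ge1}\big(\operatorname{rank}S_i-|S_i|/d\big)-C .$$

By the Loomis–Whitney inequality, a component with $v$ sites has at most $d(v-v^{1-1/d})$ edges. It thus contributes at least $v^{2/3}-1$ to the bracket. This exceeds $1/2$ for $v\ge2$ and $1.08$ for $v\ge3$.

Each $S_i$ with $i\le\lfloor\zeta-m\rfloor$ contains a two-edge path. With $J=\max_fj_f$, it follows that

$$e^{q(\zeta-m)}e^{-V(t)}\le Ce^{-cJ}e^{-V(t-j)}.$$

Integrate over the event on which $(S,j)$ takes a given value. The map $t\to t-j$ preserves Lebesgue measure modulo constants, so the contribution is at most $Ce^{-cJ}$. For each $J$ there are at most $C(J+1)^k$ pairs $(S,j)$, and the sum converges. This proves the moment bound.

A path around a plaquette bounds $G_e$ below by a tight positive variable, so $\Lambda_L\ge c$.

For the last claim put $p_e=D_e/(D_e+G_e)$. Tile the torus by boxes of fixed side $R$. For an edge with both ends in one box, let $p_e^B$ be the same quantity computed inside that box. Rayleigh's principle gives $p_e^B\ge p_e$. Foster's theorem [14] gives $\sum_ep_e=N-1$ and $\sum_ep^B_e\le N$. Only $M/R$ edges join different boxes, so

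$$\sum_e(p_e^B-p_e)\le1+M/R .$$

Now $G_e=D_e(1/p_e-1)$, and both $D_e$ and $1/p_e$ are tight, the latter by (14). Also $G_e^\kappa$ is uniformly integrable, since $\kappa<q$. Hence $G_e^\kappa$ can be approximated in mean, on average over $e$, by bounded Lipschitz local functions. The claim follows from (b). ∎

### 4. Proof of Theorem 2.

Let $\Phi(\rho)$ be the mean of $\chi(\rho X)$ when $X$ has the density (14) with $a_c$ in place of $a_L$. As $\rho\to0$,

$$\Phi(\rho)\sim A\rho^\kappa\quad(\theta\ne\gamma),\qquad\Phi(\rho)\sim A\rho^\gamma\log(1/\rho)\quad(\theta=\gamma), \tag{15}$$

with $A>0$. For $\theta<\gamma$ this is dominated convergence. Otherwise substitute $D=\rho X$, which shows that $\Phi(\rho)$ is a constant times

$$\rho^\gamma\int\chi(D)\,D^{a_c-1}(\rho+D)^{-q}\,dD .$$

As $\rho\to0$ the integral converges if $\theta>\gamma$ and grows logarithmically if $\theta=\gamma$.

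Using $a_L$ instead of $a_c$ changes $\Phi$ to $(1+o(1))\Phi+O(M^{-2})$, uniformly in $\rho$. Indeed, the ratio of the two densities tends to one on $[M^{-C},M^C]$, and the rest has probability $O(M^{-2})$ for large $C$.

Choose $s_L\to-\infty$ with $M\Lambda_L\Phi(e^{s_L})=\kappa$, and set $F_L(y)=F(s_L+y)$. We claim that

$$F_L(y)\to\exp(-e^{\kappa y}). \tag{16}$$

Let $g\in C_c^1(\mathbb R)$, and let $W_e$ be $W$ with the factor for $e$ removed, evaluated at $s=s_L+y$. By symmetry among the edges,

$$\int g'F_L\,dy=M\int g(y)\,\big\langle W_e\,\chi(e^{s_L+y+t_e})\big\rangle\,dy .$$

Introduce an independent copy $X'$ of $X$, and exchange $X$ with $X'$. By (14) this preserves the joint measure. It leaves $W_e$ unchanged and shifts $s$ by $M^{-1}\log(X'/X)$. The right side becomes

$$M\int\Big\langle g\big(y+M^{-1}\log(X'/X)\big)\,W_e\,\chi(e^{s_L+y}G_eX')\Big\rangle\,dy .$$

Dropping the shift inside $g$ costs $o(1)$. The event $|\log(X'/X)|>M$ is exponentially unlikely. Outside it, the error is at most an integral of $C\langle|\log(X'/X)|\,\chi\rangle$ over a bounded range of $y$. This tends to zero because $\chi$ is bounded and its argument tends to zero in probability.

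We can now average over $X'$. Fix $\beta\in(\kappa,q)$. By (15) and the boundedness of $\Phi$, the ratio $\Phi(e^{s_L}\rho)/\Phi(e^{s_L})$ tends to $\rho^\kappa$ locally uniformly on $(0,\infty)$ and is at most $C(1+\rho^\beta)$. Lemma 4 supplies uniform integrability. Also $W_e-W\to0$ in probability. Therefore

$$\int g'F_L\,dy=\int g(y)\,\kappa e^{\kappa y}\,\frac{\langle WG_e^\kappa\rangle}{\Lambda_L}\,dy+o(1).$$

By symmetry, $G_e^\kappa$ may be replaced here by its average over edges. Since $0\le W\le1$, Lemma 4 gives $\langle WG_e^\kappa\rangle=\Lambda_LF_L+o(1)$.

Every subsequential limit $F_\infty$ of the monotone functions $F_L$ therefore solves $F_\infty'=-\kappa e^{\kappa y}F_\infty$. So it is a multiple of $\exp(-e^{\kappa y})$.

To fix the multiple, use $1-F_L(y)\le M\langle1-w(e^{s_L+y+t_e})\rangle$. The function $1-w$ is bounded and behaves as $(b/\theta)D^\theta$ at zero. Repeating the calculation with $1-w$ in place of $\chi$, and $1$ in place of $W_e$, gives

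$$\int g\,(1-F_\infty)\,dy\le C\int g\,e^{\kappa y}\,dy\qquad(g\ge0),$$

with $C$ independent of $g$. Thus $F_\infty(-\infty)=1$, and (16) is proved.

By (9), the density of $y=s-s_L$ under $\mu$ is proportional to $e^{\delta y}F_L(y)$. On the left this is dominated by $e^{\delta y}$. On the right, log-concavity and (16) give $F_L(y)\le Ce^{-(\delta+1)y}$ for large $L$. Hence $y$ converges in law to the density proportional to $\exp(\delta y-e^{\kappa y})$. Equivalently, $e^y$ converges to the law (4).

Finally, the diffusion coefficient under $\mu$ equals $e^sD_{\rm eff}(t)$. For any event $A$ depending only on $t$,

$$\mu(A,\ y\le y_0)\le\nu(A)\,\frac{e^{\delta y_0}/\delta}{\int e^{\delta y}F_L\,dy}.$$

Since $y$ is tight, (13) also holds under $\mu$. Theorem 2 follows with $D_L^*=\sigma_Le^{s_L}$, whose order is given by (15). ∎

### 5. Anomalous scaling on the critical manifold.

The limit law depends on $a$ only through $\lambda=dL^d(a-a_c)$, so the crossover exponent is exactly $d$. As $\lambda\to\infty$, the law (4), normalized to unit mean, tends to a delta function. As $\lambda\downarrow-n/2$, it collapses onto $D=0$.

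At criticality the diffusive time $L^2/D_{\rm eff}$ of a sample is of order $L^z$, where

$$z=2+\frac d{\min(\theta,\gamma)}, \tag{17}$$

with a logarithmic correction when $\theta=\gamma$. The value $2+d$ of [1] is exact for $\theta=1$ and $n>2d/(d-1)$.

For $n=1$ we have $\gamma<1/2$, so every cutoff with $\theta\ge1/2$ belongs to one universality class, with $z=2+2d^2/(d-1)$. In three dimensions, at $a=a_c=1/6$, this gives

$$D^*_L\asymp L^{-9},\qquad P^*_0(D)=\frac{2}{3\sqrt\pi}\,D^{-1/2}e^{-D^{1/3}} .$$

For each $\kappa\in(0,\gamma]$, the family $D^{a-1}e^{-D^\kappa}$ reproduces its own form, with $a$ replaced by $M(a-a_c)+n/2$ and $D$ rescaled. Different values of $\kappa$ give different critical laws.

## V. Conclusions.

The three regimes proposed by Tsai and Shapir do occur in the lattice model: a diffusive one, an ill-defined one, and a boundary with a broad scale-invariant distribution. The relevant parameter is the exponent of $P$ at $D=0$. The inverse gaussian has moments of all orders, so by Theorem 1 it is diffusive at every variance when $d\ge2$. For $d\ge3$ the critical laws are the generalized gamma distributions (4). They form a continuum, which answers the uniqueness question negatively on these lattices.

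The exponent (17) describes how the coefficient of a finite sample scales with its size. We make no claim of subdiffusion in a fixed infinite medium, or about the formal expansion near $d=0$. Our proof of Theorem 2 needs $d\ge3$ in Lemma 3, and the critical law for $d=2$ is left open. Reflection positivity restricts us to integer $n\ge1$. Formally, the quenched limit $n\to0$ moves the boundary to $a_c=0$, where the bare power law itself ceases to be normalizable.

## Appendix

Here we prove (13). It suffices to treat a subsequence along which $\nu\to\nu_\infty$ locally and $\sigma_L\to\sigma$.

Use Lemma 2 with $p=2$. By (14), each difference $t_e-t_f$ has a uniformly bounded density, so $\nu_\infty$ has no ties. The rules of Lemma 2 are therefore almost surely continuous, and their moment bounds pass to the limit.

**Upper bound.** Let $B=[0,R)^d$, with $R\ge r$ a power of two. Let $\mathcal J_R(\xi)$ be the minimum of $R^{-d}\sum_{e\in B}D_e(\nabla_eu)^2$ over functions $u$ that equal $\xi\cdot\pi$ outside $B$ and on its inner boundary. This is a local function bounded by $C|\xi|^2R^{-d}\sum_{e\in B}\omega_e$, so its mean converges.

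Gluing the minimizers of all boxes gives a trial function for (2). Cubic symmetry gives $\langle D_{\rm eff}(\xi)\rangle=\sigma_L|\xi|^2$. Hence

$$\sigma|\xi|^2\le\langle\mathcal J_R(\xi)\rangle_{\nu_\infty}. \tag{A1}$$

**Lower bound.** Suppose the translation-invariant event $\{D_{\rm eff}\le\sigma-\epsilon\}$ has probability at least $\epsilon$ along a further subsequence. Condition on it, and let $u$ be the minimizer in (2) for $\xi=\hat e_1$.

The pair $(t,\nabla u)$ is tight. It has a stationary local limit whose mean energy per site is at most $\sigma-\epsilon$, by Fatou's lemma. The law of $t$ in this limit is stationary and at most $\nu_\infty/\epsilon$. By ergodicity it equals $\nu_\infty$.

Let $H_i=u(v_{r\hat e_i})-u(v_0)$. Its square is at most a path resistance, bounded in $L^2$, times a local energy, bounded in $L^1$. So $H_i$ is bounded in $L^{4/3}$, and the identity $\mathbf EH_i=r\delta_{i1}$ survives in the limit.

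Decompose the limit into components ergodic under $r\mathbb Z^d$. In almost every component $t$ has law $\nu_\infty$. Fix such a component. Let $\mathcal E$ be its mean energy per site, set $\xi_i=\mathbf EH_i/r$, and normalize $u(v_0)=0$.

The mean ergodic theorem for integrable cocycles gives $\mathbf E|u(v_z)-\xi\cdot z|=o(|z|)$. For $x$ in cell $z$, the differences $u(x)-u(v_z)$ are tight by stationarity. Therefore $(u(x)-\xi\cdot\pi(x))/R\to0$ in probability, uniformly over $x\in B$.

Define

$$\varrho(x)=\big({\rm dist}_\infty(\pi(x),B^c)-3r\big)_+,\qquad\tilde u={\rm median}\big(\xi\cdot\pi-\varrho,\ u,\ \xi\cdot\pi+\varrho\big).$$

Then $\tilde u$ is admissible for $\mathcal J_R(\xi)$. The expected fraction of edges of $B$ with an endpoint where $\tilde u\ne u$ tends to zero.

The median is 1-Lipschitz in the maximum norm, and $\varrho$ depends on $x$ only through $\pi(x)$. On the exceptional edges we therefore have

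$$D_e(\nabla_e\tilde u)^2\le D_e(\nabla_eu)^2+C_\xi\,\omega_e .$$

Since $\omega_e$ is bounded in $L^2$, it follows that $\limsup_R\langle\mathcal J_R(\xi)\rangle_{\nu_\infty}\le\mathcal E$. By (A1), $\mathcal E\ge\sigma|\xi|^2$.

The mean of $\xi$ over the components is $\hat e_1$. Averaging and using Jensen's inequality gives $\sigma-\epsilon\ge\sigma$, a contradiction.

So $\nu(D_{\rm eff}\le\sigma-\epsilon)\to0$ for every $\epsilon>0$. Together with $\langle D_{\rm eff}\rangle\to\sigma$, this gives $D_{\rm eff}\to\sigma$ in $L^1(\nu)$, which proves (13). ∎
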